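# The conjugacy problem for one-relator surface groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-relator surface group is a quotient of the fundamental group of a closed orientable surface by the normal closure of one element. We prove that every such group has solvable conjugacy problem if the genus is different from 2. In genus 2 we obtain the same conclusion when the relator is a proper power or does not fill the surface. The word problem for these groups was solved by Howie in 2004.

## 1 Introduction

In 1932 W Magnus [M] solved the word problem for quotients of free groups by one relation. In 1990 J Hempel [He] began to carry the theory over to quotients of closed orientable surface groups by one relation, which are called *one-relator surface groups*. He showed that, in genus at least 2, they are HNN extensions of one-relator groups. J Howie continued this work and proved the following theorem (see also [HS]).

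**Theorem 1.1** [Ho] *Every one-relator surface group has solvable word problem.*

The conjugacy problem resisted much longer, even for ordinary one-relator groups. B B Newman [N] solved it for those with torsion, and O Kharlampovich and A Myasnikov have recently settled the general case.

**Theorem 1.2** [KM2] *Every finitely generated one-relator group has solvable conjugacy problem.*

This theorem does not cover one-relator surface groups, which in general need two relations. To our knowledge, their conjugacy problem has remained open. Our main result is the following.

**Main Theorem** *Let $\Sigma$ be a closed orientable surface of genus $g$, let $r\in\pi_1\Sigma$, and let $G=\pi_1\Sigma/\langle\!\langle r\rangle\!\rangle$. If $g\neq2$, then $G$ has solvable conjugacy problem. The same holds for $g=2$ if $r$ is a proper power or can be homotoped off some essential simple closed curve.*

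We do not settle the remaining relators in genus 2. Our algorithm uses a finite amount of data depending on $G$, and we do not claim uniformity in $r$.

The proof also gives structural information.

**Corollary 1.3** *Let $g\geqslant3$ and $r\ne1$. Then $G$ is an acylindrical HNN extension of a one-relator group over Magnus subgroups. It is hyperbolic if and only if it has no Baumslag–Solitar subgroup.*

The main step is to choose Hempel's splitting so that long segments of its Bass–Serre tree have cyclic stabilizers. For one-relator groups this stability condition was introduced by M Linton [L1]. It is used in [O] and in [KM1], where it is obtained from a homomorphism to $\mathbb Z$ that kills the rank two subgroups containing the relator as a nonprimitive element. We make the same choice of homomorphism.

Those arguments take place in free groups, and [KM1] relies on the dependence theorem of L Louder and H Wilton [LW]. We prove the required version of that theorem for surfaces of genus at least 3. We then deduce stability by a computation of homology with coefficients in a division ring, in the manner of [AJ] and [KM1]. The algorithms inside the base group come from [KM2].

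**Problems** (1) Does the Main Theorem hold for all relators in genus 2?

(2) Does it hold for nonorientable surfaces?

(3) Is the isomorphism problem solvable for one-relator surface groups?

In Section 2 we derive the Main Theorem from Propositions 2.1 and 2.2. Section 3 contains the dependence theorem for surfaces. Proposition 2.1 is proved in Section 4, and Proposition 2.2 and Corollary 1.3 are proved in Section 5.

## 2 Reduction to a stable splitting

We count the trivial group as cyclic. A *Magnus subgroup* of a one-relator presentation is generated by a set of generators that omits a letter of the cyclically reduced relator. By the Freiheitssatz it is free on this set.

Consider an HNN extension $\langle H,t\mid t^{-1}At=B\rangle$. Its Bass–Serre tree $T$ has vertices $xH$ and edges $xA$, and $xA$ is directed from $xH$ to $xtH$. At the vertex $H$, the outgoing edges form the $H$-set $H/A$ and the incoming edges form the $H$-set $H/B$.

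A *segment* is a reduced edge path, and its stabilizer is always the pointwise one. A segment is *ascending* if it follows the directions of its edges. Two consecutive edges form a *standard pair* if they are a translate of $\{t^{-1}A,A\}$. The splitting is *stable* if, for some $k\geqslant1$, all segments of length $k$ have cyclic stabilizers. It is *acylindrical* if, for some $k$, these stabilizers are trivial.

Now we recall Hempel's splitting. Let $g\geqslant2$, $S=\pi_1\Sigma$ and $1\ne r\in S$. Let $\varphi\colon S\to\mathbb Z$ be an epimorphism with $\varphi(r)=0$. It is the intersection number with a nonseparating simple closed curve $\beta$. We can write
$$S=\langle t,b,y_1,\dots,y_{2g-2}\mid t^{-1}bt=bw\rangle,\qquad w=[y_1,y_2]\cdots[y_{2g-3},y_{2g-2}],$$
where $b$ represents $\beta$, $\varphi(t)=1$, and $\varphi$ kills the other generators.

Let $b_i$ and $Y_i$ be the images of $b$ and $\{y_1,\dots,y_{2g-2}\}$ under $x\mapsto t^{-i}xt^i$. The group $K=\ker\varphi$ is free on the union of all $Y_i$ together with any one $b_j$. Put $K_{i,j}=\langle b_i,Y_i,\dots,Y_j\rangle$ for $j\geqslant i-1$. This is a free factor of $K$. The infinite cyclic cover of $\Sigma$ is a chain of copies $\Sigma_i$ of $\Sigma$ cut along $\beta$, and $K_{i,j}=\pi_1(\Sigma_i\cup\dots\cup\Sigma_j)$ for $j\geqslant i$.

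Conjugate $r$ into $K_{0,m}$ with $m\geqslant0$ as small as possible. Put
$$F=K_{0,m},\qquad A=K_{0,m-1},\qquad B=K_{1,m},\qquad H=F/\langle\!\langle r\rangle\!\rangle.$$
If $m\geqslant1$, the minimality of $m$ shows that $A$ and $B$ are Magnus subgroups for the basis $\{b_1\}\cup Y_0\cup\dots\cup Y_m$. If $m=0$ and $r$ is not conjugate to a power of $b$, the cyclic groups $A$ and $B$ embed into $H$ by the Freiheitssatz. In both cases
$$G=\langle H,t\mid t^{-1}At=B\rangle.\tag{1}$$

The Main Theorem rests on two propositions.

**Proposition 2.1** *Suppose that $g\geqslant3$ and that $r\neq1$ is not a proper power. Then $\varphi$ and $\beta$ can be chosen so that $m\geqslant1$ and the splitting (1) is stable.*

**Proposition 2.2** *Let $H$ be a finitely generated torsion-free one-relator group. Let $A,B$ be either two Magnus subgroups of one presentation of $H$, or two infinite cyclic subgroups. If an HNN extension $G=\langle H,t\mid t^{-1}At=B\rangle$ is stable, then $G$ has solvable conjugacy problem.*

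We also need a lemma about curves. The argument is of the kind used in [SS]; for laminations see [CB].

**Lemma 2.3** *Let $L\leqslant S$ be finitely generated and of infinite index. Let $\gamma$ be an essential simple closed curve and $\psi$ a pseudo-Anosov map of $\Sigma$. For all large $n$, no nontrivial element of $L$ can be freely homotoped off $\psi^n(\gamma)$.*

*Proof.* Assume $L\ne1$ and fix a hyperbolic metric. By Scott's theorem [Sc], $L$ is the fundamental group of a proper compact incompressible subsurface of a finite cover $\Sigma'$. Hence $\Sigma'$ contains a simple closed geodesic $\delta$ which is crossed by no closed geodesic representing an element of $L$.

Let $\lambda$ be the preimage in $\Sigma'$ of the attracting lamination of $\psi$. A power of $\psi$ lifts to $\Sigma'$. Therefore the complementary regions of $\lambda$ are ideal polygons and every half-leaf is dense in $\lambda$. Every leaf is a limit of arcs of the preimages of the geodesics $\psi^n(\gamma)$.

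If the lemma fails, then for infinitely many $n$ some closed geodesic of $\Sigma'$ crosses neither $\delta$ nor the preimage of $\psi^n(\gamma)$. A limit of these is a complete geodesic $c$ which crosses neither $\delta$ nor $\lambda$. Each ray of $c$ is then asymptotic to a half-leaf. But every half-leaf crosses $\delta$ infinitely often, at angles bounded away from zero. So $c$ crosses $\delta$, a contradiction. ∎

There are pseudo-Anosov maps $\psi$ acting trivially on homology [T]. Apply the lemma to $L=\langle r\rangle$ and replace $\beta$ by $\psi^n(\beta)$. This shows that *for every $\varphi$ we can choose $\beta$ with $m\geqslant1$.*

*Proof of the Main Theorem.* If $g\leqslant1$, then $G$ is abelian, and the case $r=1$ is classical. So let $g\geqslant2$ and $r\neq1$.

**Case 1** Suppose that $r$ is not a proper power.

Then $H$ is torsion-free. For $g\geqslant3$ we apply Propositions 2.1 and 2.2.

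Let $g=2$, and let $r$ miss an essential simple closed curve. If this curve separates, then $r$ lies on one side of it. So in any case $r$ misses a nonseparating curve $\beta$, and for this curve $m=0$. If $r$ is conjugate to $b^{\pm1}$, then $G\cong\mathbb Z*\mathbb Z^2$. Otherwise (1) has infinite cyclic edge groups, and Proposition 2.2 applies.

**Case 2** Suppose that $r$ is a proper power.

Choose a splitting with $m\geqslant1$. The root of $r$ lies in $F$, so $H$ is a one-relator group with torsion. By Newman's spelling theorem, $H$ is hyperbolic and $A,B$ are quasiconvex (see [L2]). Moreover, $A\cap B=K_{1,m-1}$ in $H$, and $U\cap hWh^{-1}=1$ whenever $U,W\in\{A,B\}$ and $h\in H\setminus UW$. For these facts see [N], [C1] and the introduction of [C2].

Let $z\ne1$ fix a segment with edges $x_1A,\dots,x_nA$. All its consecutive pairs are standard, so we may assume that it is ascending. Regard the elements $a_i=x_i^{-1}zx_i\in A$ as elements of $S$. Since $A\cap B$ is the same in $H$ as in $F$, the element $a_{i+1}$ is conjugate in $K$ to $t^{-1}a_it$.

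If $n=m+2$, it follows that $a_n\in K_{0,m-1}$ is conjugate in $K$ into $K_{m+1,2m}$. This is impossible, because the two corresponding subsurfaces are separated by $\Sigma_m$, which is not an annulus. Thus (1) is acylindrical. By the combination theorem [BF, Ka], $G$ is hyperbolic, and so it has solvable conjugacy problem. ∎

## 3 Dependent conjugates of the relator

In this section and the next, $g\geqslant3$ and $r\ne1$ is not a proper power. Recall that subgroups of infinite index in $S$ are free.

A nonempty malnormal family $\langle v_1\rangle,\dots,\langle v_n\rangle$ of nontrivial cyclic subgroups of a free group $L$ is *independent* if $L=L'*\langle v_i\rangle$ for some $i$, with all other $v_j$ conjugate into $L'$. Otherwise it is *dependent*. For $n=1$, dependence means that $v_1$ is not primitive. We use the following case of the theorem of Louder and Wilton.

**Theorem 3.1** [LW, Theorem 1.16] *Let $\Phi$ be a free group, let $x\in\Phi$, and let $L_1,\dots,L_l$ be finitely generated subgroups. Suppose that each $L_i$ contains a finite dependent malnormal family of subgroups $\langle s_{ij}xs_{ij}^{-1}\rangle$, where $s_{i1}=1$. Let $n$ be the total number of members of these families. If the subgroups $L_i$ and the elements $s_{ij}$ generate $\Phi$, then*
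$$\operatorname{rk}\Phi-2+n\leqslant\sum_i(\operatorname{rk}L_i-1).$$

To pass from surfaces to free groups we use a uniform form of Baumslag's argument with large powers [Ba].

**Lemma 3.2** *Let $M$ be the fundamental group of a closed orientable surface of genus $h\geqslant2$. Let $L\leqslant M$ be finitely generated and of infinite index. Then some epimorphism from $M$ onto a free group of rank $h$ is injective on $L$.*

*Proof.* Assume $L\neq1$. The surface is the double of a sphere with $h+1$ holes, say $\Pi$. Put $\Phi=\pi_1\Pi$ and let $\rho\colon M\to\Phi$ be induced by the folding map. Let $T'$ be the Bass–Serre tree dual to $\partial\Pi$. By Lemma 2.3 we can choose this decomposition so that $L$ acts freely on $T'$. Let $T_L$ be the minimal $L$-invariant subtree, and fix a vertex $o$ in it. The graph $L\backslash T_L$ is finite.

For the oriented edges $e$ of $T'$, choose generators $z_e$ of their stabilizers so that $z_{\bar e}=z_e^{-1}$ and $z_{xe}=xz_ex^{-1}$. If $e_1\dots e_l$ is the segment from $o$ to $xo$, put
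$$f_n(x)=c_1^n\cdots c_l^n\,\rho(x),\qquad c_i=\rho(z_{e_i}).$$
This is a homomorphism $M\to\Phi$. It is onto, because it agrees with $\rho$ on the stabilizer of $o$. The elements $c_i$ and $c_{i+1}$ do not commute, because $\rho$ is injective on vertex stabilizers.

Since $L$ acts freely, we can assign to the vertices $v$ of $T_L$ vertices $p(v)$ of a Cayley tree of $\Phi$, with $p(o)=1$ and $p(xv)=\rho(x)p(v)$ for $x\in L$. Let $1\ne x\in L$, and let $v_0,\dots,v_l$ be the vertices of the segment from $o$ to $xo$. Then $l\geqslant 1$. Put $q_i=c_1^n\cdots c_i^np(v_i)$, so that $q_0=1$ and $q_l=f_n(x)$.

The geodesic $[q_{i-1},q_i]$ is a translate of $[p(v_{i-1}),c_i^np(v_i)]$, so its length is at least $n-C$ for a constant $C$. Its overlap with $[q_i,q_{i+1}]$ is a translate of
$$[p(v_i),\,c_i^{-n}p(v_{i-1})]\cap[p(v_i),\,c_{i+1}^np(v_{i+1})].$$
As $c_i$ and $c_{i+1}$ do not commute, we can take $C$ to bound the length of this overlap for all $n$. There are finitely many $L$-orbits of edges and of pairs of adjacent edges in $T_L$, so one constant $C$ serves for all $x$. For $n>3C$ each geodesic is longer than its two overlaps together. Hence $f_n(x)\ne1$. ∎

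**Lemma 3.3** *Let $L\leqslant S$ be finitely generated and of infinite index. Let $v_j=s_jrs_j^{-1}$, $j=1,\dots,n$, be elements of $L$ that are pairwise nonconjugate in $L$, with $s_1=1$. Suppose that the family $\{\langle v_j\rangle\}$ is dependent and that $n\geqslant\operatorname{rk}L-1$. Then $M=\langle L,s_2,\dots,s_n\rangle$ is free of rank at most 2.*

*Proof.* The family is malnormal in $L$, since $r$ is not a proper power and is not conjugate in $S$ to $r^{-1}$. Let $M\to\Phi$ be any epimorphism onto a free group that is injective on $L$. Theorem 3.1 gives
$$\operatorname{rk}\Phi\leqslant\operatorname{rk}L+1-n\leqslant2.$$
If $M$ had finite index in $S$, it would have genus at least 3, contrary to Lemma 3.2. So $M$ is free, and we take $\Phi=M$. ∎

Let $\mathcal P$ be the set, possibly empty, of free subgroups of rank 2 in $S$ that contain $r$ as a nonprimitive element.

**Corollary 3.4** *There is an epimorphism $\varphi\colon S\to\mathbb Z$ that kills $r$ and all members of $\mathcal P$. For any splitting (1) associated with $\varphi$, all members of $\mathcal P$ lie in $F$.*

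*Proof.* Let $M_1,M_2\in\mathcal P$. Subgroups of finite index in $S$ need at least six generators, so $\langle M_1,M_2\rangle$ is free. It has rank 2, by Theorem 3.1 with $l=n=2$. It belongs to $\mathcal P$, because a primitive element is primitive in every subgroup containing it. So $\mathcal P$ is directed by inclusion. Hence $r$ and the members of $\mathcal P$ span a subspace of dimension at most 2 in $H_1(S;\mathbb Q)$, and $\varphi$ exists.

Every $M\in\mathcal P$ lies in $K$. Hence $M\cap F$ is a free factor of $M$ containing $r$. As $r$ is neither primitive in $M$ nor a proper power, this factor is $M$. ∎

## 4 Proof of Proposition 2.1

Choose $\varphi$ as in Corollary 3.4, and choose $\beta$ so that $m\geqslant1$. We also write $\varphi$ for the induced map $G\to\mathbb Z$, and denote its kernel by $N$.

The group $G$ is locally indicable [He]. By [JL], $\mathbb QG$ embeds into its Linnell division ring $D$. For $V\leqslant G$, let $D(V)$ be the division subring generated by $V$. We use the Linnell property of $D$ (see [JLi]): representatives of distinct cosets $Vx$ are left linearly independent over $D(V)$.

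For a group $\Lambda$ mapping to $G$, the groups $H_i(\Lambda;D)=\operatorname{Tor}_i^{\mathbb Z\Lambda}(D,\mathbb Z)$ are left $D$-vector spaces. The following facts are standard.

(a) If $\Lambda$ has $p$ generators and $q$ relators, then $\dim H_1(\Lambda;D)\geqslant p-1-q$.

(b) If $1\ne V\leqslant G$ is free, then $H_0(V;D)=0$ and $\dim H_1(V;D)=\operatorname{rk}V-1$.

(c) A homomorphism over $G$ whose image has finite index induces a surjection on $H_1(-;D)$.

**Lemma 4.1** *Let $\theta\colon\Lambda\to G$ be a homomorphism from a finitely presented group. Suppose that $H_1(\Lambda;D)=0$ and that $\theta(\Lambda)$ is not cyclic. Then $\theta(\Lambda)$ is conjugate into $H$.*

*Proof.* By (a), $\dim H_1(G;D)\geqslant2g-3>0$. By (c), $\theta(\Lambda)$ has infinite index in $G$.

Consider tuples $(L;v_1,\dots,v_n)$ such that $L\leqslant S$ is finitely generated with image $\theta(\Lambda)$ in $G$, the elements $v_j\in L$ are conjugate in $S$ to $r$, and
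$$H_1\big(L/\langle\!\langle v_1,\dots,v_n\rangle\!\rangle_L;\,D\big)=0.$$
Such a tuple exists. Indeed, lift the images of the generators of $\Lambda$ to $S$. Each relator of $\Lambda$ becomes a product of conjugates of $r^{\pm1}$. Let the $v_j$ be the conjugates of $r$ used, and let $L$ be generated by them and by the lifts. Then $\Lambda$ maps onto $L/\langle\!\langle v_1,\dots,v_n\rangle\!\rangle_L$, and (c) applies.

In any such tuple $L$ has infinite index, so it is free, and $n\geqslant\operatorname{rk}L-1$ by (a). In particular $n\geqslant1$, since $\theta(\Lambda)$ is not cyclic.

Choose a tuple with $n$ minimal. The $v_j$ are then pairwise nonconjugate in $L$. Their family is dependent, for otherwise we could remove a free factor $\langle v_i\rangle$ without changing the quotient group. By Lemma 3.3, a conjugate of $L$ lies in a free group $M$ of rank at most 2 that contains $r$. The image of $M$ in $G$ is not cyclic, so $M\in\mathcal P$. By Corollary 3.4, $M\leqslant F$. ∎

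The next lemma is a homological form of the strong inertia of Magnus subgroups [L1].

**Lemma 4.2** *Let $U\in\{A,B\}$ and $V\leqslant H$. Then the natural map*
$$\bigoplus_{VhU\in V\backslash H/U}H_1(V\cap hUh^{-1};D)\longrightarrow H_1(V;D)$$
*is injective.*

*Proof.* Let $J$ be the kernel of the augmentation $\mathbb Z[H/U]\to\mathbb Z$. By Shapiro's lemma and the long exact sequence, it suffices to prove that $\operatorname{Tor}_1^{\mathbb ZV}(D,J)=0$.

We have $J\cong(\mathbb ZH)^{2g-2}/\mathbb ZH\,d$, where $d$ is the row of Fox derivatives of $r$ with respect to the basis letters outside $U$. If $d=0$, then $J$ is free. Otherwise, since $\mathbb ZH$ is a domain,
$$0\to\mathbb ZH\xrightarrow{\ \cdot d\ }(\mathbb ZH)^{2g-2}\to J\to0$$
is a free resolution over $\mathbb ZV$. By the Linnell property, $D(V)\otimes_{\mathbb ZV}\mathbb ZH$ embeds into $D$, so right multiplication by $d$ is injective on it. It remains injective after extending scalars from $D(V)$ to $D$. ∎

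Now we prove that (1) is stable. Apply Lemma 4.2 with $V=U$. The trivial double coset already accounts for all of $H_1(U;D)$, so $U\cap hUh^{-1}$ is cyclic for $h\notin U$. Therefore every segment with noncyclic stabilizer is ascending, up to reversal.

Let $X_k$ be the set of $G$-orbits of ascending segments of length $k$ with noncyclic stabilizer. Put
$$n_k=\sum_{\sigma\in X_k}(\operatorname{rk}G_\sigma-1).$$
Suppose that a segment ends at the vertex $H$ and has stabilizer $V$. Its extensions by an outgoing edge correspond, up to the action of $V$, to the double cosets $VhA$. Their stabilizers are $V\cap hAh^{-1}$. So Lemma 4.2 and (b) give
$$\operatorname{rk}A-1=n_1\geqslant n_2\geqslant\cdots.$$
In particular, each $X_k$ is finite and the stabilizers are finitely generated. It remains to exclude the possibility that $n_k=n_{k+1}>0$.

Suppose that this happens. Represent the elements of $X_k$ by segments starting at the vertex $H$, and the elements of $X_{k+1}$ by extensions of these segments. For $\sigma\in X_{k+1}$, the first $k$ edges form a representative $\sigma_-$. The last $k$ edges form a translate $x_\sigma\sigma_+$ of a representative, and $\varphi(x_\sigma)=1$.

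Form a graph of groups with vertex set $X_k$ and edge set $X_{k+1}$, using the stabilizers as vertex and edge groups. The edge $\sigma$ goes from $\sigma_-$ to $\sigma_+$. Its two embeddings are the inclusion and $z\mapsto x_\sigma^{-1}zx_\sigma$. Sending each edge $\sigma$ to $x_\sigma$ maps the fundamental group $\Lambda$ of each component to $G$. The edge groups have $H_0=0$, so the Mayer–Vietoris sequence gives an exact sequence
$$\bigoplus_{\sigma\in X_{k+1}}H_1(G_\sigma;D)\xrightarrow{\ \alpha_--\alpha_+\ }\bigoplus_{\tau\in X_k}H_1(G_\tau;D)\longrightarrow\bigoplus_\Lambda H_1(\Lambda;D)\longrightarrow0.$$
Here $\alpha_-$ is induced by the inclusions. It is injective by Lemma 4.2, and hence bijective, since $n_k=n_{k+1}$.

All stabilizers lie in $N$, so we can choose bases of the first two spaces in homology with coefficients in $D(N)$. Then the matrix of $\alpha_-$ has entries in $D(N)$, while that of $\alpha_+$ has entries in $D(N)t$.

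By the Linnell property, $D(N)$ and $t^{\pm1}$ generate a skew Laurent polynomial ring. Its Ore division ring of fractions embeds both into $D$ and into the skew Laurent series ring $D(N)((t))$. Over the series ring, $\alpha_--\alpha_+$ is inverted by a geometric series. So it is invertible over the ring of fractions, and hence over $D$. Thus $H_1(\Lambda;D)=0$ for every component.

Since $\alpha_-$ is onto, every vertex has an outgoing edge. So some component contains a directed cycle. The image in $G$ of its fundamental group is not cyclic and contains an element on which $\varphi$ is nonzero. This contradicts Lemma 4.1.

Therefore $n_k$ decreases strictly until it reaches zero, and the splitting is stable. ∎

## 5 Proof of Proposition 2.2

We first state the results of Kharlampovich and Myasnikov that we need. A *system of rules* on a finite index set consists of finitely many rules $(i,pn)\leftrightarrow(j,qn)$. In each rule the indices $i,j$ and the nonzero integers $p,q$ are fixed, and $n$ ranges over the nonzero integers.

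**Theorem 5.1** [KM2] *Let $H,A,B$ be as in Proposition 2.2, and let $U,W\in\{A,B\}$.*

1. *Given nontrivial $u_1,\dots,u_l\in H$, one can construct a system of rules, on an index set containing $1,\dots,l$, such that $u_i^p$ and $u_j^q$ ($pq\neq0$) are conjugate in $H$ exactly when the rules connect $(i,p)$ to $(j,q)$. Connectivity is decidable for every system of rules.*
2. *Given $h,h'\in H$, one can decide whether $uhW=h'W$ for some $u\in U$, and find such a $u$. One can also compute a finite generating set of $U\cap hWh^{-1}$.*
3. *There is a finite subset of $U$ such that, for $h\in H\setminus UW$, every nontrivial element of $U\cap hWh^{-1}$ is conjugate in $U$ to a power of one of its members.*
4. *Given $1\ne x\in H$, one can compute a finite subset of $U$ such that every element of $U$ conjugate in $H$ to a nonzero power of $x$ is conjugate in $U$ to a power of one of its members.*

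Part 1 is Theorem B and Lemma 2.1 of [KM2]. For Magnus subgroups, part 2 is their Lemma 4.2 together with Section 5, and part 3 is their Lemma 4.1. For part 4, their Lemma 3.1 decides whether $x$ is parabolic in the relatively hyperbolic structure of $H$. If it is, we use the fixed list of their Lemma 4.1. If it is not, their Proposition 3.2 and the paragraph after it compute the finitely many double cosets $\langle x\rangle hU$ with $h^{-1}\langle x\rangle h\cap U\neq1$, and generators of these intersections.

For cyclic $A,B$, parts 3 and 4 are trivial. Part 2 is then the solvability of the equation $x^ph=h'y^q$ in integers $p,q$, with a description of all solutions [KM2, Section 5].

We discard the identity from all these finite subsets. Membership in $A$ and $B$ is decidable by part 2. So Britton's lemma solves the word problem in $G$, and lets us compute segments, fixed vertices and axes in $T$. Fix $k$ such that segments of length $k$ have cyclic stabilizers.

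We say that a set $Z\subset A$ *covers* an element of $A$ if this element is conjugate in $A$ to a power of a member of $Z$.

**Lemma 5.2** *There is a finite set $Z\subset A\setminus\{1\}$ with the following property. If $z\ne1$ fixes a segment of length $k$, then $Z$ covers $x^{-1}zx$ for some edge $xA$ of this segment.*

*Proof.* If the segment contains a nonstandard pair, we use the sets from Theorem 5.1(3), conjugating those in $B$ back to $A$.

Otherwise we may assume that the segment is ascending. We claim that, for each length, the ascending segments with only standard pairs and with nontrivial stabilizer form finitely many orbits, and that their stabilizers are finitely generated.

Indeed, let such a segment have last edge $t^{-1}A$ and finitely generated stabilizer $V\leqslant B$. Put $E=A\cap B$. The orbits of standard extensions correspond to the double cosets $VhE$ in $B$, and their stabilizers are $V\cap hEh^{-1}$. For finitely generated subgroups of a free group, only finitely many double cosets give a nontrivial intersection, and the intersections are finitely generated. The claim follows by induction.

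At length $k$ the stabilizers are cyclic. We add to $Z$ one generator, conjugated into $A$, for each orbit. ∎

**Lemma 5.3** *Given two segments $\sigma,\sigma'$ of the same positive length, one can decide whether $x\sigma=\sigma'$ for some $x\in G$. One can find such an $x$ and compute generators of $G_\sigma$.*

*Proof.* Let $\sigma=e_1\dots e_l$ and $\sigma'=e_1'\dots e_l'$. For one edge we only need to compare directions. Suppose that we have translated $\sigma'$ so that its first $j$ edges agree with those of $\sigma$, and that we know generators of their stabilizer $V$. After a common translation, $e_j$ ends at the vertex $H$ and has stabilizer $U\in\{A,B\}$.

The edges $e_{j+1},e'_{j+1}$ must be both incoming or both outgoing. They are then given by cosets $hW,h'W$. By Theorem 5.1(2), we can compute the set of elements of $U$ taking the first to the second. It is empty or a coset of $U\cap hWh^{-1}$. Intersections of cosets of finitely generated subgroups of a free group are computable. So we can intersect this set with $V$, and compute $V\cap hWh^{-1}$. This completes the induction step. ∎

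Now let $u,v\in G$ be nontrivial. If they are conjugate, they have the same translation length $l$ in $T$. We check this first.

**Case 1** Suppose that $l>0$.

Take a segment $\sigma$ of length $k+l$ on the axis of $u$, directed along the translation. If $xux^{-1}=v$, then $x\sigma$ is a similarly directed segment on the axis of $v$. Multiplying $x$ on the left by a power of $v$, we may assume that $x\sigma$ is one of $l$ known segments $\sigma'$.

For each $\sigma'$, Lemma 5.3 computes the set of $x$ with $x\sigma=\sigma'$. It is empty or has the form $x_0\langle z\rangle$, where $\langle z\rangle=G_\sigma$. Put $v_0=x_0^{-1}vx_0$. We must decide whether $z^nuz^{-n}=v_0$ for some $n$.

The elements $z$ and $u^{-1}zu$ both fix the first $k$ edges of $\sigma$, so they commute. Hence the equation is equivalent to
$$(u^{-1}zuz^{-1})^n=u^{-1}v_0.$$
This asks for membership in a cyclic subgroup of an edge stabilizer. It is decidable, since edge stabilizers are free and have decidable membership in $G$.

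**Case 2** Suppose that $l=0$.

We may assume that $u,v\in H$. For $a\in A$ write $a'=t^{-1}at\in B$. For a finite set $X\subset H\setminus\{1\}$, define a finite set $X^*\subset A$ as follows. Apply Theorem 5.1(4) to every element of $X$, with $U=A$ and with $U=B$, and conjugate the lists in $B$ back to $A$. With $Z$ as in Lemma 5.2, compute
$$Z_0=Z\cup\{u\}^*,\qquad Z_{j+1}=Z_j\cup(Z_j\cup Z_j')^*\qquad(0\leqslant j<k).$$
Construct the system of rules of Theorem 5.1(1) for the list consisting of $u$, $v$, $Z_k$ and $Z_k'$. For every $a\in Z_k$ add the rule $(a,n)\leftrightarrow(a',n)$. The following claim finishes the proof.

**Claim** *The elements $u$ and $v$ are conjugate in $G$ if and only if these rules connect $(u,1)$ to $(v,1)$.*

Given a connecting sequence, cut it at the added rules. Each piece expresses a conjugacy in $H$, and each added rule expresses conjugation by $t^{\pm1}$. So $u$ and $v$ are conjugate in $G$.

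Conversely, let $v=x^{-1}ux$. If $x\in H$, the original rules suffice. Otherwise $u$ fixes the segment from $H$ to $xH$, with edges $x_1A,\dots,x_nA$. Put $a_i=x_i^{-1}ux_i\in A$. The vertices of the segment give the following conjugacies in $H$:

- $u$ is conjugate to $a_1$ or $a_1'$;
- one of $a_i,a_i'$ is conjugate to one of $a_{i+1},a_{i+1}'$;
- $a_n$ or $a_n'$ is conjugate to $v$.

Thus $Z_0$ covers $a_1$, and if $Z_j$ covers $a_i$, then $Z_{j+1}$ covers $a_{i+1}$. By Lemma 5.2, $Z_0$ covers at least one of any $k$ consecutive elements $a_i$. Hence $Z_k$ covers all of them. The listed conjugacies therefore give a sequence of rules from $(u,1)$ to $(v,1)$. ∎

*Proof of Corollary 1.3.* Proper powers were treated in Case 2 of the proof of the Main Theorem. Otherwise take the stable splitting of Section 4, and let $k$ and $Z$ be as above.

Suppose that $z\ne1$ fixes a segment of length $k(2|Z|+1)$. By Lemma 5.2, the segment has two distinct edges $xA,yA$, traversed in the same direction, for which we can choose the representatives so that
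$$x^{-1}zx=a^p,\qquad y^{-1}zy=a^q,\qquad a\in Z,\ pq\neq0.$$
The element $s=yx^{-1}$ takes one edge to the other and preserves the direction along the segment, so it has positive translation length. Also $sz^qs^{-1}=z^p$.

Thus $\langle z,s\rangle$ is an image of a Baumslag–Solitar group $\Lambda$. It is not cyclic and fixes no vertex. Since $H_0(\langle z\rangle;D)=H_1(\langle z\rangle;D)=0$, the Mayer–Vietoris sequence gives $H_1(\Lambda;D)=0$. This contradicts Lemma 4.1, so the splitting is acylindrical.

If $G$ has no Baumslag–Solitar subgroup, then $H$ is hyperbolic by [O] or [KM1, Theorem A], and its Magnus subgroups are quasiconvex by [L2]. Hence $G$ is hyperbolic by [BF, Ka]. The converse holds for all hyperbolic groups. ∎
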